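\documentclass[11pt]{amsart}
\usepackage[text={450pt,600pt},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dc}{D_{\mathrm{conv}}}
\newcommand{\st}{\,:\;}

\begin{document}
\title{The size of convex decompositions of piecewise linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many affine pieces are needed to write a continuous piecewise linear function as a difference of two convex ones.
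For functions on $\RR^n$ with $p\geq n$ affine components we show that the worst case is $(2p/n)^{\Theta(n)}$, and that it is $(p/n)^{(1+o(1))n}$ when $\log p\ll n\ll p$.
In every dimension $O(5^p)$ pieces suffice.
The lower bounds already hold for functions that are affine on the parts of a partition of $\RR^n$ into $p$ convex polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

Every continuous piecewise linear function $f:\RR^n\to\RR$ is a difference $g-h$ of two convex piecewise linear functions \cite{Mel,KS}.
In convex geometry this identifies the positively homogeneous functions with virtual polytopes \cite{PS}.
In tropical geometry it identifies piecewise linear functions with tropical rational functions \cite{TW}, and in this form it enters the analysis of neural networks \cite{ZNL,HBDS}.

For all quantitative purposes one needs to know how much more complicated than $f$ the functions $g$ and $h$ have to be.
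This question is posed by Brandenburg, Grillo and Hertrich \cite[Section 1]{BGH}, who point out that the known constructions give neither minimal decompositions nor useful bounds.
Minimal decompositions are known for conewise linear functions in the plane \cite{TW} and, relative to a fixed polyhedral complex, for some special functions \cite{BGH}.
Our aim is to determine the size of a smallest decomposition in the worst case.

Let $N(f)$ be the number of affine functions that agree with $f$ on some nonempty open set; we call them the \emph{components} of $f$.
Let $D(n,p)$ be the least number such that every $f$ on $\RR^n$ with $N(f)\leq p$ has a decomposition $f=g-h$ with $N(g),N(h)\leq D(n,p)$.
A single component may be used on a very complicated set, so we also consider a stricter measure.
We say that $f$ has \emph{at most $p$ convex pieces} if $\RR^n$ is the union of at most $p$ full-dimensional convex polyhedra with disjoint interiors, on each of which $f$ is affine.
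Admitting only such functions defines a number $\Dc(n,p)\leq D(n,p)$.

The standard decomposition extends every crease of $f$ to a full hyperplane.
If $\ell_1,\dots,\ell_p$ are the components, it takes for $h$ a large multiple of $\sum_{i<j}|\ell_i-\ell_j|$.
This yields the bound $D(n,p)\leq p^{2n+1}$ of Hertrich, Basu, Di Summa and Skutella \cite[Section 4]{HBDS}, and also $D(n,p)\leq p!$.
We know of no better general bounds in the literature.

Here is how one can do better.
The function $\sum_{i<j}|\ell_i-\ell_j|$ in effect \emph{sorts} the values $\ell_1,\dots,\ell_p$, whereas $f$ only \emph{selects} one of them.
In the theory of algorithms selection is cheaper than sorting: one splits at the median and continues with only one half \cite{Hoa,BFPRT}.
A convex function cannot imitate this directly, since a crease that is introduced on one side of a wall has to be continued on the other side.
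We get around this with Proposition~\ref{prop vanish}.
It modifies the convex function belonging to the upper half so that it vanishes wherever $f$ does not exceed the median, at a cost which is only singly exponential.
After this modification the creases of the two halves no longer overlap.

Our main result is the following theorem. All logarithms are to the base $2$.

\begin{theorem}\label{th main}
There are absolute constants $c_1,c_2,c_3>0$ such that the following holds for $p\geq 2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $1\leq n\leq p$ we have
\[
(2p/n)^{c_1n}\leq \Dc(n,p)\leq D(n,p)\leq (2p/n)^{c_2n}.
\]
\item For all $n$ we have $D(n,p)\leq c_3\,5^p$. If $p\geq 12$ and $n\geq p/4+2$, then $\Dc(n,p)\geq 2^{\lfloor p/4\rfloor}$.
\item If $n/\log p\to\infty$ and $p/n\to\infty$, then both $\Dc(n,p)$ and $D(n,p)$ equal $(p/n)^{(1+o(1))n}$.
\end{enumerate}
\end{theorem}

Thus the answer in unbounded dimension is $2^{\Theta(p)}$.
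For $n=p^{o(1)}$ with $n\gg\log p$, part (c) halves the exponent in the bound $p^{2n+1}$ and shows that no further saving is possible.
An exponential lower bound for $D$ alone is easy, see Example~\ref{ex median}.
The new points are the upper bounds, and the fact that they are matched by functions with only $p$ convex pieces.
Remark~\ref{rem open} lists the finer questions that we do not answer.

Section~\ref{sec prelim} reduces the upper bounds to the case of selection functions.
Sections~\ref{sec vanish} and~\ref{sec construction} contain the construction of $h$, and in Section~\ref{sec count} we count its components.
The lower bound is Proposition~\ref{prop lower}.
In Section~\ref{sec proof} we prove Theorem~\ref{th main} and translate the result to virtual polytopes.

\section{Preliminaries}\label{sec prelim}

\subsection{The setup}\label{sec setup}
A \emph{PL function} is a continuous function on a real vector space which is affine on each member of a finite cover by polyhedra.
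A convex PL function is the maximum of its components.
The set where a given component attains this maximum is a convex polyhedron, called a \emph{domain of linearity}.
The domains of linearity of a sum of convex PL functions form the common refinement of those of the summands.

If at every point of a dense open set a PL function takes the value of one of $r$ given affine functions, then it has at most $r$ components. In particular,
\begin{equation}\label{eq product}
N(f+h)\leq N(f)\,N(h).
\end{equation}

\begin{definition}
A PL function $h$ \emph{controls} a PL function $f$ if both $h+f$ and $h-f$ are convex.
\end{definition}

In this case $h$ is convex, and $f=(h+f)-h$ is a decomposition.
The next lemma is the usual tool for refining regular subdivisions, cf.\ \cite[Section 2.3]{DRS}.

\begin{lemma}\label{lem large}
Let $\lambda$ and $\varphi$ be PL functions. Assume that $\lambda$ is convex and that $\varphi$ is convex on each domain of linearity of $\lambda$.
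Then $M\lambda+\varphi$ is convex for all sufficiently large $M$.
\end{lemma}

\begin{proof}
Choose a polyhedral complex which refines the domains of linearity of $\lambda$ and on whose cells $\varphi$ is affine.
It is enough to check convexity across each of its finitely many walls.
If the two cells adjacent to a wall lie in the same domain of $\lambda$, then both functions are convex across the wall.
Otherwise the normal derivative of $\lambda$ jumps by a positive amount, and for large $M$ this outweighs the jump of $\varphi$.
\end{proof}

We also recall that $k$ hyperplanes divide $\RR^d$ into at most $\sum_{i=0}^d\binom{k}{i}$ regions, with equality in general position \cite[Section 6.1]{Mat}.
For $1\leq d\leq k$ one has the elementary estimates
\begin{equation}\label{eq regions}
\max\big\{2^d,(k/d)^d\big\}\leq\sum_{i=0}^d\binom{k}{i}\leq (ek/d)^d.
\end{equation}

\subsection{Selection functions}
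Let $E$ be a nonempty finite set.
By a \emph{complex} on $E$ we mean a family $K$ of subsets of $E$ which is closed under taking subsets and satisfies $\emptyset\in K$ and $E\notin K$.

\begin{definition}
The \emph{selection function} of $K$ is
\[
f_K:\RR^E\to\RR,\qquad f_K(x):=\max_{S\notin K}\,\min_{i\in S}x_i .
\]
\end{definition}

A linear order $\pi=(\pi_1,\dots,\pi_{|E|})$ of $E$ \emph{sorts} $x$ if $x_{\pi_1}\geq x_{\pi_2}\geq\cdots$.
We then write $x_{(k)}:=x_{\pi_k}$ for the $k$-th largest coordinate. It follows from the definition that
\begin{equation}\label{eq rank}
f_K(x)=x_{(k)},\qquad\text{where $k$ is minimal with }\{\pi_1,\dots,\pi_k\}\notin K.
\end{equation}
Selection functions are universal, by the max-min representation theorem.

\begin{theorem}[\cite{Ovc}]\label{th maxmin}
Let $f$ be a PL function on $\RR^n$ with components $\ell_1,\dots,\ell_p$.
Then there are nonempty subsets $S_1,\dots,S_r\subseteq\{1,\dots,p\}$ such that $f=\max_j\min_{i\in S_j}\ell_i$.
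\end{theorem}

If $K$ consists of the sets containing none of the $S_j$, this says that
\begin{equation}\label{eq universal}
f=f_K\circ\ell,\qquad \ell:=(\ell_1,\dots,\ell_p):\RR^n\to\RR^p.
\end{equation}
If $h$ controls $f_K$, then $h\circ\ell$ controls $f$.

We need three operations on complexes: the link of a set $U\in K$, the truncation at an integer $1\leq c\leq|E|$, and the Alexander dual. They are
\[
K/U:=\{V\subseteq E\setminus U\st U\cup V\in K\},\quad
K_{<c}:=\{U\in K\st |U|<c\},\quad
K^*:=\{U\st E\setminus U\notin K\}.
\]
The first is a complex on $E\setminus U$, and the other two are complexes on $E$.
We regard functions on $\RR^{E\setminus U}$ also as functions on $\RR^E$.
From \eqref{eq rank} we read off that
\begin{align}
f_{K/U}(x)&=f_K(x)\qquad\text{if $x_u>x_i$ for all $u\in U$ and $i\notin U$},\label{eq link}\\
f_{K_{<c}}(x)&=\max\{f_K(x),x_{(c)}\},\label{eq trunc}\\
f_{K^*}(-x)&=-f_K(x).\label{eq dual}
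\end{align}
For the last equation note that the last $j$ elements of $\pi$ form a member of $K^*$ if and only if $j\leq|E|-k$, with $k$ as in \eqref{eq rank}.

\subsection{Sums of the largest coordinates}
For $0\leq k\leq |E|$ let
\[
\sigma_k(x):=x_{(1)}+\dots+x_{(k)}=\max_{|A|=k}\,\sum_{i\in A}x_i .
\]
This is a convex PL function. For $1\leq c\leq|E|$ the domains of linearity of $\sigma_{c-1}+\sigma_c$ are the cones
\begin{equation}\label{eq cones}
C(A,j):=\{x\st x_i\geq x_j\text{ for }i\in A,\ \ x_i\leq x_j\text{ for }i\notin A\},\qquad |A|=c-1,\quad j\notin A.
\end{equation}

\begin{example}\label{ex median}
Let $|E|=p\geq 2$ and $c=\lfloor p/2\rfloor$, and consider $f(x)=x_{(c)}=\sigma_c(x)-\sigma_{c-1}(x)$; such functions are also studied in \cite{BGH}.
Near a general point of a wall between two domains of linearity of $\sigma_c$ we have $f=\max\{x_i,x_j\}$ with $i\neq j$.
Hence in any decomposition $f=g-h$ the function $g$ is not affine near this point.
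So every domain of linearity of $g$ lies in one of $\sigma_c$, and $D(p,p)\geq\binom{p}{c}\geq 2^p/(p+1)$.
This says little about $\Dc$, since $f$ itself needs exponentially many convex pieces.
\end{example}

\section{Controlling functions with prescribed zeros}\label{sec vanish}

In this section we work on the orthant $\RR^E_{\geq0}$. For a point $z$ of the orthant we have $f_K(z)\geq 0$ and
\begin{equation}\label{eq zeros}
f_K(z)=0\iff\supp z\in K.
\end{equation}
We construct a function which controls $f_K$ on the orthant and vanishes at all these points. For $U\subseteq E$ put
\[
s_U(z):=\sum_{i\notin U}z_i .
\]

\begin{definition}
A set $U\in K$ is \emph{dominant} at $z\in\RR^E_{\geq 0}$ if $s_U(z)>0$ and $z_u>s_U(z)$ for all $u\in U$.
\end{definition}

A dominant set $U$ is an initial segment of every order that sorts $z$, and $f_{K/U}(z)=f_K(z)$ by \eqref{eq link}.

\begin{proposition}\label{prop vanish}
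For each $U\in K$ let $h_U$ be a positively homogeneous PL function on $\RR^{E\setminus U}$ that controls $f_{K/U}$.
Choose an integer $\gamma\geq1$ such that $|h_U|+|f_{K/U}|\leq\gamma\, s_U$ on $\RR^E_{\geq0}$ for all $U\in K$, and define
\begin{equation}\label{eq Phi}
\Phi(z):=\max_{U\in K}\Big(h_U(z)-6^{|U|}\gamma\, s_U(z)\Big).
\end{equation}
Then the following holds on $\RR^E_{\geq0}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $f_K(z)=0$, then $\Phi(z)=0$.
\item If $f_K(z)>0$, then every $U$ attaining the maximum in \eqref{eq Phi} is dominant at $z$.
\item The functions $\Phi+f_K$ and $\Phi-f_K$ are convex.
\end{enumerate}
\end{proposition}

\begin{proof}
The constant $\gamma$ exists by homogeneity. For $\eps\in\{-1,0,1\}$ set
\[
t_U^\eps:=h_U+\eps f_{K/U}-6^{|U|}\gamma\, s_U,\qquad \Phi_\eps:=\max_{U\in K}t_U^\eps .
\]
All these functions are convex, $\Phi_0=\Phi$, and on the orthant
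\begin{equation}\label{eq sandwich}
-(6^{|U|}+1)\gamma\, s_U\;\leq\; t_U^\eps\;\leq\;-(6^{|U|}-1)\gamma\, s_U\;\leq\;0.
\end{equation}
For (iii) it suffices to prove that $\Phi_\eps=\Phi+\eps f_K$ on the orthant.

Assume first that $f_K(z)=0$. Then $U=\supp z$ belongs to $K$ by \eqref{eq zeros}, and $s_U(z)=0$.
So \eqref{eq sandwich} gives $\Phi_\eps(z)=0$ for every $\eps$. This proves (i) and the desired equation at $z$.

Now assume that $f_K(z)>0$. Then $s_U(z)>0$ for all $U\in K$.
Suppose that $U\in K$ is not dominant, and pick $u\in U$ with $z_u\leq s_U(z)$.
The set $V=U\setminus\{u\}$ lies in $K$ and satisfies $s_V(z)\leq2s_U(z)$. With $k=|U|\geq1$ we obtain from \eqref{eq sandwich} that
\[
t_V^\eps(z)\;\geq\;-2(6^{k-1}+1)\gamma\, s_U(z)\;>\;-(6^k-1)\gamma\, s_U(z)\;\geq\; t_U^\eps(z).
\]
Hence, for every $\eps$, only dominant sets attain the maximum in the definition of $\Phi_\eps(z)$. This proves (ii).
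For dominant $U$ we have $t_U^\eps(z)=t_U^0(z)+\eps f_K(z)$, and so $\Phi_\eps(z)=\Phi(z)+\eps f_K(z)$.
\end{proof}

\begin{example}
Let $E=\{1,2\}$ and $K=\{\emptyset,\{1\},\{2\}\}$, so that $f_K=\min\{z_1,z_2\}$.
We may take $h_\emptyset=\max\{z_1,z_2\}$, $h_{\{1\}}=h_{\{2\}}=0$ and $\gamma=1$. On the orthant we get
\[
\Phi=\max\big\{-\min\{z_1,z_2\},\,-6z_2,\,-6z_1\big\}=-\min\{z_1,z_2\}.
\]
Unlike $h_\emptyset$, this function vanishes on both axes.
\end{example}

\begin{remark}
The rapidly growing weights in \eqref{eq Phi} play the same role as the heights that make a barycentric subdivision regular.
It is essential that the functions $h_U$ are combined by a maximum.
Their numbers of components then add up, whereas in a sum they could multiply.
\end{remark}

\section{The recursive construction}\label{sec construction}

\subsection{Windows}
\begin{definition}
Let $1\leq a\leq b\leq|E|$. We say that $[a,b]$ is a \emph{window} for $K$ if $K$ contains all sets with fewer than $a$ elements and no set with $b$ or more elements. Its \emph{width} is $b-a$.
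\end{definition}

Equivalently, the index $k$ in \eqref{eq rank} always lies in $[a,b]$. Every complex has the window $[1,|E|]$.
If $[a,b]$ is a window for $K$, then $[\,|E|+1-b,\ |E|+1-a\,]$ is one for $K^*$.

Assume that $b-a\geq2$. We split the window at $c:=\lfloor(a+b)/2\rfloor$, so that $a<c<b$. Define
\[
K^+:=K_{<c},\qquad K^-:=(K^*)_{<|E|+1-c},
\]
and for $x\in\RR^E$ define $z^+=z^+(x)$ and $z^-=z^-(x)$ in $\RR^E_{\geq0}$ by
\[
z^+_i:=\max\{x_i-x_{(c)},0\},\qquad z^-_i:=\max\{x_{(c)}-x_i,0\}.
\]
The maps $x\mapsto z^\pm(x)$ are continuous, and they are linear on each of the cones \eqref{eq cones}.
Replacing $(K,c,x)$ by $(K^*,|E|+1-c,-x)$ interchanges $(K^+,z^+)$ and $(K^-,z^-)$. We refer to this as \emph{duality}.

\begin{lemma}\label{lem split}
We have
\[
f_{K^+}(z^+)=\max\{f_K(x)-x_{(c)},0\},\qquad f_{K^-}(z^-)=\max\{x_{(c)}-f_K(x),0\}.
\]
In particular, $f_K(x)=x_{(c)}+f_{K^+}(z^+)-f_{K^-}(z^-)$.
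\end{lemma}

\begin{proof}
An order that sorts $x$ also sorts $z^+$. By \eqref{eq rank} this gives $f_{K^+}(z^+)=\max\{f_{K^+}(x)-x_{(c)},0\}$, and the first formula follows from \eqref{eq trunc}.
The second one follows by duality and \eqref{eq dual}.
\end{proof}

For $U\in K^+$ we equip the link $K^+/U$ with the window
\begin{equation}\label{eq window}
[a_U,b_U]:=\big[\max\{1,a-|U|\},\ c-|U|\,\big].
\end{equation}
Its width is at most $c-a<b-a$. Dually, the links of $K^-$ get windows of width at most $b-c<b-a$.

\subsection{The controlling function}\label{sec h}
To every complex $K$ with a window $[a,b]$ we now attach a function $h_{K,a,b}$ that controls $f_K$.
It will be a positively homogeneous PL function whose components have integer coefficients. We use induction on the width.

If $b-a\leq1$, then by \eqref{eq rank} the function $f_K$ is linear on each domain of linearity of $\sum_{k=a-1}^b\sigma_k$.
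By Lemma~\ref{lem large} we can take
\begin{equation}\label{eq base}
h_{K,a,b}:=M\sum_{k=a-1}^b\sigma_k
\end{equation}
with a large integer $M$.

If $b-a\geq2$, then all links of $K^+$ and $K^-$ have already been given controlling functions, with respect to the windows \eqref{eq window} and their duals.
Let $\Phi^+$ and $\Phi^-$ be the functions that Proposition~\ref{prop vanish} produces from these data for $K^+$ and $K^-$. We set
\begin{equation}\label{eq rec}
h_{K,a,b}(x):=M\big(\sigma_{c-1}(x)+\sigma_c(x)\big)+\Phi^+(z^+)+\Phi^-(z^-).
\end{equation}

\begin{proposition}\label{prop control}
For all sufficiently large $M$ the function \eqref{eq rec} controls $f_K$.
\end{proposition}

\begin{proof}
Let $\eps=\pm1$. By Lemma~\ref{lem split} we have $h_{K,a,b}+\eps f_K=M(\sigma_{c-1}+\sigma_c)+\varphi$, where
\[
\varphi(x)=\eps x_{(c)}+(\Phi^++\eps f_{K^+})(z^+)+(\Phi^--\eps f_{K^-})(z^-).
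\]
This is a PL function. On each cone $C(A,j)$ the function $x_{(c)}$ is linear, and $z^\pm$ are linear maps to the orthant.
So $\varphi$ is convex there by Proposition~\ref{prop vanish}(iii), and Lemma~\ref{lem large} applies.
\end{proof}

We fix such an integer $M$. This completes the induction.

\section{Counting the components}\label{sec count}

Formula \eqref{eq rec} calls the recursion on both sides of $c$. However, at any given point at most one side contributes, and the coordinates on the other side are passed on as zeros.
We now keep track of this.

\subsection{States and runs}
\begin{definition}
A \emph{state} consists of a complex $K$ on a set $E$, a window $[a,b]$ for $K$ with $a<b$, and disjoint subsets $P,Q\subseteq E$ with $|P|=a$ and $|Q|=|E|+1-b$.
The $m=b-a-1$ elements of $I:=E\setminus(P\cup Q)$ are called \emph{free}.
A pair $(x,\pi)$ \emph{fits} the state if $\pi$ sorts $x\in\RR^E$, the order $\pi$ begins with $P$ and ends with $Q$, and $x$ is constant on $P$ and constant on $Q$.
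\end{definition}

Let $(x,\pi)$ fit a state with $m\geq1$. Let $j:=\pi_c$, and let $A$ and $B$ be the sets of elements before and after $j$ in $\pi$.
Then $j$ is free, $P\subseteq A$, $Q\subseteq B$, and the choice of $c$ gives
\begin{equation}\label{eq half}
|A\setminus P|=c-a-1\leq m/2,\qquad |B\setminus Q|=b-c-1\leq m/2.
\end{equation}
We distinguish three cases, according to the sign of $f_K(x)-x_j$.

\begin{itemize}[leftmargin=2.5em]
\item[$(0)$] If $f_K(x)=x_j$, then $\Phi^+(z^+)=\Phi^-(z^-)=0$ by Lemma~\ref{lem split} and Proposition~\ref{prop vanish}(i).

\item[$(+)$] If $f_K(x)>x_j$, then $\Phi^-(z^-)=0$ and $f_{K^+}(z^+)>0$.
Choose $U\in K^+$ attaining the maximum in $\Phi^+(z^+)$. It is dominant at $z^+$, so it is an initial segment of $\pi$ and $U\subsetneq A$.
Since $z^+$ is constant on $P$, either $U=\emptyset$ or $P\subseteq U$.
In the first case put $P':=P$. In the second case let $P'$ consist of the first element of $A\setminus U$.
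The \emph{successor state} is the complex $K^+/U$ on $E\setminus U$ with the window \eqref{eq window} and the sets $P'$ and $Q':=E\setminus A$.
Let $x'$ and $\pi'$ be the restrictions of $z^+$ and $\pi$ to $E\setminus U$.

\item[$(-)$] If $f_K(x)<x_j$, we proceed dually. Thus $K^-,z^-,B,Q$ and the reverse of $\pi$ take the roles of $K^+,z^+,A,P$ and $\pi$.
\end{itemize}

The \emph{step} taken by $(x,\pi)$ consists of $A$, $j$, the sign, and, if the sign is not $0$, the sets $U$ and $P'$.

\begin{lemma}\label{lem step}
Let $(x,\pi)$ fit a state with $m$ free elements, and write $h=h_{K,a,b}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $m=0$, then $h(x)=L(x)$ for a linear form $L$ that depends only on the state.
If the step has sign $0$, the same holds with a form that depends only on the state and the step.
\item If the step has sign $\pm$, then the successor is a state and $(x',\pi')$ fits it.
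Its set $I'$ of free elements lies in $A\setminus P$ or in $B\setminus Q$, respectively. In particular $|I'|\leq m/2$.
\item In the situation of {\rm(ii)}, let $h'$ be the controlling function of the successor.
Then $h(x)=L(x)+h'(x')$ and $x'=T(x)$, where the linear form $L$ and the linear map $T$ depend only on the state and the step.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=0$, then $E=P\cup Q$. A fixed order which lists $P$ before $Q$ sorts all $x$ that fit the state, so \eqref{eq base} is given by one linear form on all of them.

For $m\geq1$ the point $x$ lies in $C(A,j)$, where $\sigma_{c-1}+\sigma_c$ and $z^\pm$ are linear. This proves the rest of (i).
In case $(+)$ we have
\[
h(x)=M\big(\sigma_{c-1}(x)+\sigma_c(x)\big)-6^{|U|}\gamma\, s_U(z^+)+h'(x'),
\]
which gives (iii).

For (ii), still in case $(+)$, note that $a_U=a$ if $U=\emptyset$, and $a_U=1$ if $P\subseteq U$. So $|P'|=a_U$.
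From $a<c$ and $|U|\leq c-2$ we get $a_U<b_U$. Moreover $|Q'|=|E|-c+1=|E\setminus U|+1-b_U$.
The order $\pi'$ sorts $x'$, it begins with $P'$ and ends with $Q'$, and $x'$ is constant on $P'$ and zero on $Q'$.
Finally $I'=A\setminus(U\cup P')\subseteq A\setminus P$, and \eqref{eq half} applies. Case $(-)$ is dual.
\end{proof}

Starting from a pair that fits a state, we keep passing to the successor until we meet a step of sign $0$ or a state without free elements.
We call the resulting sequence of steps a \emph{run}.
By Lemma~\ref{lem step}, the initial state and the run determine a linear form whose value at $x$ is $h_{K,a,b}(x)$.

Let $\nu(m)$ be the largest number of runs that start at one state with $m$ free elements. Thus $\nu(0)=1$.

\begin{lemma}\label{lem runs}
Let $\beta:=2+2\sqrt2<5$. For $m\geq1$ we have $\nu(m)\leq(2m^2)^{1+\log m}\beta^m$.
\end{lemma}

\begin{proof}
There are at most $m2^{m-1}$ possibilities for $(A,j)$. Fix one of them, and consider the sign $+$.
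Given the set $I'\subseteq A\setminus P$, there are at most $m$ possibilities for $(U,P')$.
Indeed, if $I'=A\setminus P$, then $U=\emptyset$ and $P'=P$. Otherwise $P'$ consists of one free element and $U=A\setminus(I'\cup P')$.
The same holds for the sign $-$. With
\[
\Sigma:=\sum_{t=0}^{\lfloor m/2\rfloor}\binom{\lfloor m/2\rfloor}{t}\nu(t)\geq1
\]
we obtain from \eqref{eq half} that
\[
\nu(m)\leq m2^{m-1}(1+2m\Sigma)\leq 2m^2\cdot2^m\,\Sigma.
\]
By induction $\nu(t)\leq(2m^2)^{\log m}\beta^t$ for $0\leq t\leq m/2$, and hence $\Sigma\leq(2m^2)^{\log m}(1+\beta)^{m/2}$.
Since $1+\beta=(1+\sqrt2)^2$, we have $2^m(1+\beta)^{m/2}=\beta^m$, and the claim follows.
\end{proof}

\subsection{The two upper bounds}
Let $f$ be a PL function on $\RR^n$ with $p\geq2$ components, written as $f=f_K\circ\ell$ according to \eqref{eq universal}.
(A function with a single component is affine and needs no treatment.) We use the decomposition
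\begin{equation}\label{eq decomposition}
f=g-h,\qquad h:=h_{K,1,p}\circ\ell,\qquad g:=h+f.
\end{equation}
Every $x\in\RR^p$, together with an order $\pi$ that sorts it, fits the state given by $K$, the window $[1,p]$ and the sets $P=\{\pi_1\}$, $Q=\{\pi_p\}$.

\begin{proposition}\label{prop free}
The decomposition \eqref{eq decomposition} satisfies $N(g),N(h)\leq p^{O(\log p)}\,(2+2\sqrt2)^p$, uniformly in $n$.
\end{proposition}

\begin{proof}
There are fewer than $p^2$ initial states, each with $p-2$ free elements. So $N(h)\leq p^2\nu(p-2)$, and $N(g)\leq pN(h)$ by \eqref{eq product}. Now apply Lemma~\ref{lem runs}.
\end{proof}

If $n$ is small compared to $p$, then most runs do not occur on the image of $\ell$.

\begin{proposition}\label{prop dim}
There is an absolute constant $C$ with the following property.
Let $1\leq n\leq p$ and $p\geq 2$, and put $r:=p/n$, $J:=\lceil\log r\rceil$ and $s:=4J+2$. Then
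\[
D(n,p)\leq C\,p\,3^J\,5^n\,(ers)^{n+s}.
\]
\end{proposition}

\begin{proof}
We use \eqref{eq decomposition} for a function with $p$ components; all counts below remain valid if there are fewer.
It suffices to evaluate $h$ on the dense open set of those $y\in\RR^n$ where the values $\ell_i(y)$ are pairwise distinct.
For such $y$ let $\pi$ be the order that sorts $\ell(y)$, and choose a run of $(\ell(y),\pi)$.
By the \emph{beginning} of the run we mean its initial state together with its first $J$ steps, or with all its steps if there are fewer.

By induction along the run, the ground set of each state is an interval of $\pi$, and it is ordered by $\pi$ or by the reverse of $\pi$.
The four sets $A$, $A\cup\{j\}$, $U$ and $U\cup P'$ of a step are initial or final segments of this interval.
Each of them is therefore the intersection of the interval with an initial segment of $\pi$ or with the complement of one.
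Which alternative holds is determined by the signs of the steps so far.
The initial state is determined by two further initial segments of $\pi$.
So the beginning is determined by $J$ signs and a list $Y_1,\dots,Y_s$ of initial segments of $\pi$, where unused entries are filled arbitrarily.

Write $Y_k=\{i\st\ell_i(y)>t_k\}$ with a real number $t_k$ different from all $\ell_i(y)$.
Then the list depends only on the region that contains $(y,t_1,\dots,t_s)$ in the arrangement of the $ps$ hyperplanes $\ell_i(y)=t_k$ in $\RR^{n+s}$.
Since $ps\geq n+s$, the estimate \eqref{eq regions} shows that there are at most
\[
3^J\Big(\frac{eps}{n+s}\Big)^{n+s}\leq3^J(ers)^{n+s}
\]
beginnings.

After $J$ steps at most $p/2^J\leq n$ elements are free, by Lemma~\ref{lem step}(ii).
By Lemma~\ref{lem runs} each beginning thus extends to at most $C\,5^n$ runs. This bounds $N(h)$, and \eqref{eq product} bounds $N(g)$.
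\end{proof}

\section{The lower bound}\label{sec lower}

We arrange $k$ creases in disjoint wedges around a subspace of codimension two.
Then they cost only $O(k)$ convex pieces. A convex function, however, inherits all of them on this subspace, where they cross.

Let $n\geq3$ and $k\geq3$, and write the points of $\RR^n$ as $(x,y)\in\RR^{n-2}\times\RR^2$.
Divide $\RR^2$ by $k$ rays into pointed cones
\[
W_i=\{y\st\alpha_i(y)\geq0,\ \alpha_i'(y)\geq0\},\qquad i=1,\dots,k,
\]
with linear forms $\alpha_i,\alpha_i'$.
Let $\lambda_1,\dots,\lambda_k$ be nonconstant affine functions on $\RR^{n-2}$ whose zero sets $H_1,\dots,H_k$ are in general position. Define
\begin{equation}\label{eq example}
f(x,y):=\min\big\{\alpha_i(y),\ \alpha_i'(y),\ \max\{0,\lambda_i(x)\}\big\}\qquad\text{for }y\in W_i.
\end{equation}
The right hand side vanishes if $y$ is on the boundary of $W_i$, so $f$ is a well-defined PL function.
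The wedge $\RR^{n-2}\times W_i$ is the union of four convex polyhedra on which $f$ is affine.
One is the part where $\lambda_i\leq0$. The others are the parts of $\{\lambda_i\geq0\}$ where $\alpha_i$, $\alpha_i'$ or $\lambda_i$ is the smallest of the three.
Thus $f$ has at most $4k$ convex pieces.

\begin{proposition}\label{prop lower}
Every decomposition $f=g-h$ of the function \eqref{eq example} into convex PL functions satisfies
\[
N(g)\geq\sum_{i=0}^{n-2}\binom ki\qquad\text{and}\qquad N(h)\geq\frac{N(g)}{4k}.
\]
\end{proposition}

\begin{proof}
Fix $i$, a point $x_0\in H_i$, and a vector $v$ with $\delta:=\lambda_i(x_0+v)>0$. For $t>0$ and $y\in\RR^2$ put
\[
\Delta_g(t,y):=\frac{g(x_0+tv,y)+g(x_0-tv,y)-2g(x_0,y)}{t},
\]
and define $\Delta_f$ and $\Delta_h$ in the same way. By convexity $\Delta_h\geq0$, and $\Delta_g$ is nondecreasing in $t$.

If $y$ is in the interior of $W_i$, then $f(\,\cdot\,,y)=\max\{0,\lambda_i\}$ near $x_0$. So $\Delta_f(t,y)=\delta$ for small $t$.
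Hence $\Delta_g(t,y)\geq\delta$ for small $t$, and by monotonicity for all $t>0$. Letting $y$ tend to $0$ with $t$ fixed, we obtain
\[
\Delta_g(t,0)\geq\delta>0\qquad\text{for all }t>0.
\]
Therefore $g(\,\cdot\,,0)$ is not affine on any segment whose endpoints are strictly separated by $H_i$.

Now pick one point $x$ in each region of the arrangement $H_1,\dots,H_k$, together with a component of $g$ that equals $g$ at $(x,0)$.
If the same component were picked twice, then $g$ would be affine on the segment between the two points, which we have just excluded.
This proves the first inequality, and the second one is \eqref{eq product}.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

\subsection{Collecting the estimates}
\begin{proof}[Proof of Theorem~\ref{th main}]
For $p\geq12$ put $k:=\lfloor p/4\rfloor\geq p/5$. For $n\geq3$, Proposition~\ref{prop lower} gives
\begin{equation}\label{eq lower}
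\Dc(n,p)\geq\sum_{i=0}^{n-2}\binom ki.
\end{equation}

(b) The upper bound follows from Proposition~\ref{prop free}, since $2+2\sqrt2<5$.
For $n\geq k+2$ the right hand side of \eqref{eq lower} is $2^k$.

(a) Let $r=p/n$. We begin with the upper bound. In Proposition~\ref{prop dim} we have $J,s=O(\log2r)$, and therefore
\begin{equation}\label{eq log}
\log D(n,p)\leq\big(n+O(\log2r)\big)\big(\log r+\log\log2r+O(1)\big).
\end{equation}
If $n\geq\log r$, this is $O(n\log2r)$. If $n<\log r$, then $p=nr\leq r^2$, and the bound $D(n,p)\leq p^{2n+1}$ from \cite[Section 4]{HBDS} gives $D(n,p)\leq r^{6n}$.

For the lower bound, let $f$ be a convex function of one coordinate with $p$ pieces.
Then $g=f+h$ has at least $p$ components for every convex $h$, so $\Dc(n,p)\geq p$. This settles the cases $n\leq2$ and $p<12$.
In the remaining cases put $d:=\lceil n/5\rceil\leq\min\{n-2,k\}$. By \eqref{eq lower} and \eqref{eq regions},
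\[
\log\Dc(n,p)\geq d\,\max\{1,\log(k/d)\}\geq\frac n5\max\{1,\log(r/5)\}.
\]
The right hand side is at least a positive constant times $n\log2r$.

(c) Here $r\to\infty$ and $\log2r=o(n)$. So \eqref{eq log} gives $\log D(n,p)\leq(1+o(1))\,n\log r$.
On the other hand $n\to\infty$, and eventually $n-2\leq k$.
Then \eqref{eq lower} and \eqref{eq regions} give $\Dc(n,p)\geq(r/5)^{n-2}=r^{(1+o(1))n}$.
\end{proof}

\subsection{Virtual polytopes}
A virtual polytope is a formal Minkowski difference $G-H$ of convex polytopes.
It is determined by its support function, which can be any positively homogeneous PL function \cite{PS}.
We call the components of this function the \emph{vertices} of the virtual polytope; for a convex polytope these are the usual vertices.
The problem of finding representatives with few vertices is stated in \cite[Section 5]{BGH}.

\begin{corollary}
A virtual polytope with $p$ vertices, in any dimension, can be written as $G-H$ with convex polytopes $G$ and $H$ that have $O(5^p)$ vertices.
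If its vertices lie in a lattice, then $G$ and $H$ can be chosen as lattice polytopes.
Conversely, for every $k\geq3$ there is a virtual lattice polytope in dimension $k+2$ whose support function has at most $4k$ convex pieces, and for which $G$ has at least $2^k$ vertices in every representation.
\end{corollary}

\begin{proof}
If $f$ is positively homogeneous, then the map $\ell$ is linear.
The components of $h_{K,1,p}$ are linear forms with integer coefficients.
So $g$ and $h$ in \eqref{eq decomposition} are support functions of polytopes whose vertices are integer combinations of the $\ell_i$, and Proposition~\ref{prop free} applies.
For the converse apply Proposition~\ref{prop lower} with the coordinate functions $\lambda_i=x_i$ on $\RR^k$ and with integral forms $\alpha_i,\alpha_i'$.
\end{proof}

\begin{remark}\label{rem open}
Theorem~\ref{th main} leaves three finer questions.
\begin{enumerate}[label={\rm(\arabic*)}]
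\item By Example~\ref{ex median} and Proposition~\ref{prop free}, the growth of $\max_nD(n,p)$ lies between $2^{p-o(p)}$ and $(2+2\sqrt2)^{p+o(p)}$. We do not determine the base.
\item For fixed $n$ and $p\to\infty$ the exponent of $p$ lies between $n-2$ and $2n+1$. Our argument identifies its leading term only for $n\gg\log p$.
\item In \cite{BGH} the size of $f$ is measured by the least number $q$ of maximal cells in a polyhedral \emph{complex} on whose cells $f$ is affine.
Since $N(f)\leq q$, all our upper bounds hold for this measure too.
The convex pieces of \eqref{eq example} do not meet face to face, and we do not claim that our bounds are optimal in terms of $q$.
\end{enumerate}
\end{remark}

\end{document}
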